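\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\fs{\mathfrak s}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\fl#1{\lfloor#1\rfloor}
\def\wh{\widehat}

\begin{document}
\title{The Waring--Goldbach Problem with Piatetski-Shapiro Primes\\ in a Range Independent of the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<c<7/6$ and $k\ge2$. We prove that every large integer satisfying the usual congruence condition is a sum of $4ck\log k+O(k)$ $k$th powers of primes of the form $\fl{m^c}$. With $O(k^2)$ summands, the number of representations has the expected order of magnitude. Earlier results in general degree required $c-1\ll k^{-2}$. Both conclusions also hold for almost every $c\in(1,2)$. For all $1<c<243/205$, the range in which these primes are known to be infinite in number, their $k$th powers form an asymptotic basis.
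\end{abstract}

\section{Introduction}

For an integer $k\ge2$ and a prime $p$, let $v_p(k)$ be the exponent of $p$ in $k$. Put $\gamma=v_p(k)+2$ if $p=2$ and $k$ is even, put $\gamma=v_p(k)+1$ otherwise, and let $K(k)=\prod_{(p-1)\mid k}p^\gamma$. For $1<c<2$, let $\cP_c$ be the set of primes in $\cA_c=\{\fl{m^c}:m\in\N\}$. We study the number $R^{(c)}_{s,k}(\cN)$ of solutions of
\begin{equation}\label{rep}
\cN=p_1^k+\dots+p_s^k,\qquad p_1,\dots,p_s\in\cP_c .
\end{equation}
Let $H_c(k)$ be the least $s$ for which \eqref{rep} is soluble for all large $\cN\equiv s\pmod{K(k)}$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that the following statements hold for all $1<c<7/6$ and $k\ge2$.
\begin{enumerate}
\item[(i)] If $s\ge4ck\log k+Ck$, then \eqref{rep} is soluble for every sufficiently large $\cN\equiv s\pmod{K(k)}$. In particular, $H_c(k)\le4ck\log k+O(k)$.
\item[(ii)] If $s\ge Ck^2$, then every sufficiently large $\cN\equiv s\pmod{K(k)}$ satisfies
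\[
R^{(c)}_{s,k}(\cN)\asymp\frac{\cN^{s/(ck)-1}}{\log^s\cN}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
For almost every $c\in(1,2)$, statements (i) and (ii) hold for all $k\ge2$, with $C$ depending only on $c$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $1<c<243/205$ and $k\ge2$. If $s\ge2ck\log k+Ck$, where $C$ is a suitable absolute constant, then the integers of the form \eqref{rep} have positive lower density. Moreover, every large integer is a sum of at most $s_0(c,k)$ $k$th powers of elements of $\cP_c$.
\end{theorem}

Akbal and G\"ulo\u glu \cite{AG} obtained an asymptotic formula for $R^{(c)}_{s,k}(\cN)$ when $k\ge3$ and $s$ is at least about $k^2$. However large $s$ may be, their interval for $c$ has length at most $(2/27+o(1))k^{-2}$. They also introduced $H_c(k)$, and indicated that $H_c(k)\le(4+o(1))k\log k$ on a slightly longer interval. In the later work on general $k$ known to us, such as \cite{RSZZ,Taf}, the interval also depends on $k$. Squares and cubes are treated in \cite{GLLZ,LLZS}.

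Much more is known about $\cP_c$ itself. Its counting function is asymptotic to $x^{1/c}/\log x$ for $c<2817/2426=1.1611\ldots$ by Rivat and Sargos \cite{RiS} (see \cite{GGL} for a small extension), and for almost all $c<2$ by Leitmann and Wolke \cite{LW}. Rivat and Wu \cite{RW} proved that, for large $x$,
\begin{equation}\label{RW}
\#\{p\in\cP_c:p\le x\}\gg x^{1/c}/\log x\qquad(1<c<243/205).
\end{equation}
Our central result is that the additive problem needs nothing beyond such a lower bound, provided it is known in fixed residue classes and in intervals of fixed ratio.

\begin{definition}
An exponent $c\in(1,2)$ is \emph{regular, with density $\rho\in(0,1]$,} if for all coprime $b,q$ and all $1<\lambda\le2$,
\[
\liminf_{x\to\infty}\frac{\log x}{x^{1/c}}\,\#\{p\in\cP_c:x<p\le\lambda x,\ p\equiv b\ (\mathrm{mod}\ q)\}\ge\rho\,\frac{\lambda^{1/c}-1}{\varphi(q)}.
\]
\end{definition}

\begin{theorem}\label{thm4}
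If $c\in(1,2)$ is regular with density $\rho$, then (i) and (ii) hold for all $k\ge2$ with a constant $C=C(c,\rho)$. This constant is bounded when $2-c$ and $\rho$ are bounded away from zero. The upper bound in (ii) holds for every $c\in(1,2)$, with $C=C(c)$.
\end{theorem}

The restriction on $c$ in \cite{AG} comes from expanding the characteristic function of $\cA_c$ in a Fourier series. For integers of size $P$ this costs a factor $P^{1-1/c}$, while Weyl sums of degree $k$ save only $P^{O(1/k^2)}$. We instead cut $\cA_c$ into long arithmetic progressions, at no cost, and apply a Weyl estimate on each. Comparing the resulting rational approximations for different progressions gives Lemma \ref{weyl}, which saves a power of $P$ with exponent of order $k^{-2}$ for every $c<2$. That lemma concerns a sieve majorant of $\cP_c$. No sum of degree $k$ over primes has to be estimated directly.

Several of the ideas used have earlier sources. Local linear approximation of $\fl{m^c}$ is a known device (see \cite{Sp}), as is the use of divided differences to study integer points near a curve \cite{HS}. The passage from a majorant to the primes is a form of Green's transference principle \cite{Gr,GT}, which was developed for powers and for inhomogeneous equations in \cite{Ch,MMS,Sal}. The term $4ck\log k$ comes from classical diminishing ranges \cite[Chapter 9]{Hua}. Section 4 proves versions in residue classes of the theorems of Rivat \cite{Ri} and of Leitmann and Wolke.

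\begin{remark}
We obtain the order of magnitude of $R^{(c)}_{s,k}(\cN)$, not an asymptotic formula. We do not compute $C$, so our results do not supersede those with few summands in degrees $2$ and $3$. We have not checked whether the method of \cite{RW} gives regularity up to $243/205$.

The best published bound known to us for unrestricted primes is $(4+o(1))k\log k$ summands \cite{KW}, and the leading constant in (i) tends to $4$ as $c\to1$. The linear bound of Chow and Dietmann \cite{CD} in Waring's problem relies on summands with many prime factors.
\end{remark}

\section{Preliminaries and Notation}

\subsection{Notation}
We fix $1<c<2$ and $k\ge2$, and put
\[
\delta=1/c,\qquad\theta=1-\delta,\qquad\kappa=2\delta-1,\qquad\eta=\frac{\kappa}{100},\qquad\sigma=\frac{\kappa}{10^4k^2}.
\]
Thus $0<\theta<1/2$ and $2\theta+\kappa=1$. We write $e(x)=e^{2\pi ix}$ and $\psi(x)=x-\fl x-1/2$, and $\|x\|$ is the distance from $x$ to $\Z$. The letter $p$ denotes a prime, $n\sim N$ means $N<n\le2N$, and $\eps$ is an arbitrarily small positive number. The parameter $P$ tends to infinity. Unless we say otherwise, implied constants may depend on all fixed quantities, and $P$ is large in terms of them.

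\subsection{Preliminaries}

\subsubsection{Piatetski-Shapiro sequences}
By Vaaler's theorem \cite[Appendix]{GK}, for $J\ge1$ there are $\gamma_h\ll|h|^{-1}$ and $\gamma_h'\ll J^{-1}$ with
\begin{equation}\label{vaaler}
\Bigl|\psi(x)-\sum_{1\le|h|\le J}\gamma_he(hx)\Bigr|\le\sum_{|h|\le J}\gamma_h'e(hx).
\end{equation}
For a finite real sequence $(x_i)$ and fixed $C_0$, the Fej\'er kernel gives
\begin{equation}\label{fejer}
\#\{i:\|x_i\|\le C_0/J\}\ll\frac1J\sum_{0\le h\le J}\Bigl|\sum_ie(hx_i)\Bigr|.
\end{equation}

Put
\[
D=P^{\kappa/4},\qquad L=\fl{DP^{-\eta}},\qquad\text{so that}\quad P^\theta D^2=P^{1/2}.
\]
Divide the integers $m$ with $P<\fl{m^c}\le2P$ into \emph{blocks} of $\fl{D^2}$ consecutive integers, ignoring an incomplete last block. There are $\asymp P^{1/2}$ blocks. To the block with first element $m_0$ we attach, by Dirichlet's theorem, integers $a,d$ with
\[
1\le d\le D,\qquad|dcm_0^{c-1}-a|\le1/D.
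\]
In particular, $a\asymp dP^\theta$.

\begin{lemma}\label{prog}
Apart from $O(P^{\delta-\eta})$ elements, $\cA_c\cap(P,2P]$ is a disjoint union of progressions $\{x+at:0\le t<L\}$. Each arises from a single block, and its difference $a$ is the number attached to that block. A given pair $(a,d)$ is attached to $O(D/d)$ blocks, and for $m$ in such a block the number $x=\fl{m^c}$ satisfies
\begin{equation}\label{location}
x=\Bigl(\frac a{cd}\Bigr)^{1/\theta}\Bigl(1+O\Bigl(\frac1{aD}\Bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The second derivative of $m^c$ is $\asymp P^{-\kappa}=D^{-4}$. Hence $dcm^{c-1}=a+O(1/D)$ throughout the block, which gives \eqref{location}. For fixed $d$, the numbers $dcm_0^{c-1}$ belonging to different blocks are $\gg d/D^2$ apart. So $O(D/d)$ of them lie within $1/D$ of a given $a$.

Cut each block into progressions $\{m+dt:0\le t<L\}$, leaving at most $dL\le D^2P^{-\eta}$ of its elements unused. On such a progression,
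\[
(m+dt)^c=m^c+at+O\bigl(L/D+(DL)^2D^{-4}\bigr)=m^c+at+O(P^{-\eta}).
\]
Thus either $\fl{(m+dt)^c}=\fl{m^c}+at$ for all $0\le t<L$, or every member $m'$ of the progression has $\|m'^c\|\ll P^{-\eta}$. By \eqref{fejer} with $J=P^\eta$ and the second derivative test (Lemma \ref{vdc} below), the number of such $m'$ is $\ll P^{\delta-\eta}+P^{(1+\eta)/2}\ll P^{\delta-\eta}$.
\end{proof}

\subsubsection{Congruences and the majorant}
Let $w\ge k$ be fixed, let $W=k\prod_{p\le w}p$, and let $1\le b\le kW$ be coprime to $W$. The polynomial
\[
\Phi(t)=\frac{(b+Wt)^k-b^k}{kW}
\]
has integer coefficients, and it is congruent coefficientwise to $b^{k-1}t$ modulo every $p\le w$. By Hensel's lemma, $\Phi$ permutes the residue classes modulo any integer whose prime factors are all at most $w$.

\begin{lemma}\label{local}
If $r\ge3k$ and $n\equiv r\pmod{K(k)}$, then $b_1^k+\dots+b_r^k\equiv n\pmod{kW}$ for some $b_1,\dots,b_r$ coprime to $W$.
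\end{lemma}

\begin{proof}
This is classical \cite[Chapter 8]{Hua}. A unit which is a $k$th power modulo $p^\gamma$ is one modulo every power of $p$, so it suffices to work modulo $p^\gamma$. If $(p-1)\mid k$, take all $b_i=1$. Otherwise $p$ is odd, and there are $t=(p-1)/(k,p-1)\ge2$ unit $k$th powers modulo $p^\gamma$, distinct modulo $p$. By the Cauchy--Davenport--Chowla theorem their $r$-fold sumset has at least $\min\{p^\gamma,r(t-1)+1\}$ elements. Finally, $p^\gamma\le ktp/(p-1)\le3k(t-1)$.
\end{proof}

We use Selberg's weights in the form familiar from \cite{GT}. With $c_r(n)$ denoting Ramanujan's sum, put
\[
G=\sum_{\substack{r\le P^\eta\\(r,W)=1}}\frac{\mu^2(r)}{\varphi(r)},\qquad
B(n)=\frac1G\Biggl(\sum_{\substack{r\le P^\eta\\(r,W)=1}}\frac{\mu(r)c_r(n)}{\varphi(r)}\Biggr)^2 .
\]
Then $B(p)=G$ for $p>P^\eta$, and it is standard that $\eta\varphi(W)\log P\le WG\ll\log P$. Since $c_r(n)=\sum_{\ell\mid(r,n)}\ell\mu(r/\ell)$, we have
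\begin{equation}\label{Bdiv}
B(n)=\sum_{\substack{\ell\mid n,\ \ell\le P^{2\eta}\\(\ell,W)=1}}\varrho_\ell,\qquad\varrho_\ell\ll P^\eps.
\end{equation}

\begin{lemma}\label{gauss}
For $(u,q)=1$, let $\fs(u/q)$ be the mean value of the periodic function $t\mapsto B(b+Wt)e(u\Phi(t)/q)$. Then $\fs(u/q)=1$ if $q=1$, and $\fs(u/q)=0$ if $1<q\le w$. In all cases $|\fs(u/q)|\le C_kq^{-1/(2k)}$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
The function $-c_p(n)/(p-1)$ has mean $0$, and its square has mean $1/(p-1)$. All the other Fourier coefficients of these two functions have modulus at most $1/(p-1)$. On expanding the square defining $B$, we find that $B$ has mean $1$. We also find that its Fourier coefficient at a reduced fraction $h/v$ has modulus at most $\prod_{p\mid v}3/(p-1)$, and vanishes unless $v$ is squarefree and coprime to $W$.

This settles the case $q=1$. If $q$ has a prime factor $p\le w$, the mean factors by the Chinese remainder theorem, and the factor at $p$ vanishes because $\Phi$ is a permutation.

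If $(q,W)=1$, only the denominators $v\mid q$ contribute. The polynomial $u\Phi(t)+h(q/v)Wt$ has degree $k$ and leading coefficient coprime to $q$. By Hua's bound \cite[Theorem 7.1]{Va}, its complete sum modulo $q$ is $O_{k,\eps}(q^{1-1/k+\eps})$. Summing over $h$ and $v$ costs a further factor $O_\eps(q^\eps)$.
\end{proof}

\begin{definition}[The majorant]
Put
\[
\nu(n)=\frac{ckW\,n^{k-\delta}}{P^k}B(n)\qquad\text{if }n\in\cA_c,\quad P<n\le2^{1/k}P,\quad n\equiv b\ (\mathrm{mod}\ W),
\]
and $\nu(n)=0$ otherwise. For any function $f$ supported on these $n$, write
\[
\wh f(\alpha)=\sum_nf(n)\,e\Bigl(\alpha\,\frac{n^k-b^k}{kW}\Bigr).
\]
Finally, put $M=P^k/(kW)$ and $I(\xi)=\int_1^2e(\xi y)\,dy$.
\end{definition}

By \eqref{Bdiv}, we have $0\le\nu(n)\ll P^{\eps-\delta}$.

\subsection{Standard Lemmas}

\begin{lemma}[{\cite[Theorems 5.9, 5.11, 5.13]{Ti}}]\label{vdc}
Let $r\in\{2,3,4\}$. If $F$ is real and smooth, with $|F^{(r)}|\asymp\lambda$ on an interval of length $O(A)$, where $A\ge1$, then the sum of $e(F(n))$ over that interval is
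\[
\ll A\lambda^{1/(2^r-2)}+A^{1-2^{2-r}}\lambda^{-1/(2^r-2)}.
\]
\end{lemma}

In particular, for a fixed real exponent $\chi>3$, summation over an interval of integers $a\asymp A$ gives
\begin{equation}\label{monomial}
\sum_ae\bigl(U(a/A)^\chi\bigr)\ll A/|U|+A^{27/28}\qquad(0<|U|\le A^{7/2}).
\end{equation}
Indeed, for $|U|\le A^{1/2}$ this is the Kusmin--Landau inequality. Otherwise we choose $r$ with $A^{r-3/2}<|U|\le A^{r-1/2}$.

\begin{lemma}[{Wooley \cite[Theorems 1.6 and 1.1]{Wo}}]\label{wooley}
(a) Let $\tau^{-1}>4k(k-1)$, and let $X$ be large in terms of $k$ and $\tau$. If
\[
\Bigl|\sum_{1\le t\le X}e(\alpha_1t+\dots+\alpha_kt^k)\Bigr|\ge X^{1-\tau},
\]
then there is an integer $1\le q\le X^{2k\tau}$ with $\|q\alpha_j\|\le X^{2k\tau-j}$ for $1\le j\le k$.

(b) If $v\ge k(k+1)$, then the system $\sum_{i\le v}(t_i^j-t_{v+i}^j)=h_j$ $(1\le j\le k)$ has $O(X^{2v-k(k+1)/2+\eps})$ integer solutions with $0\le t_i<X$, uniformly in $h_1,\dots,h_k$.
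\end{lemma}

The next lemma is needed only in Section 4. All coefficients in it have modulus at most $1$.

\begin{lemma}\label{trilinear}
(a) (Heath-Brown \cite{HB}; see also \cite[\S4.6]{GK}.) For each $\eps>0$ there is $\eps'>0$ such that
\[
\sum_{h\sim H}\Bigl|\sum_{m\sim M_1}\sum_{n\sim M_2}a_mb_ne\bigl(h(mn)^\delta\bigr)\Bigr|\ll x^{1-\eps'}
\]
whenever $M_1M_2\asymp x$, $H\le x^{\theta+\eps'}$ and $x^{\theta+\eps}\le M_1\le x^{1-5\theta-\eps}$.

(b) (Robert and Sargos \cite[Theorem 1]{RoS}.) Let $\chi_1,\chi_2,\chi_3$ be fixed real numbers with $\chi_1\chi_2\chi_3(\chi_3-1)\ne0$, and let $F>1$. Then
\begin{multline*}
\sum_{h\sim H}\sum_{m\sim M_1}\Bigl|\sum_{n\sim M_2}b_n\,e\Bigl(F\frac{h^{\chi_1}m^{\chi_2}n^{\chi_3}}{H^{\chi_1}M_1^{\chi_2}M_2^{\chi_3}}\Bigr)\Bigr|\\
\ll(HM_1M_2)^{1+\eps}\Bigl(\Bigl(\frac F{HM_1M_2^2}\Bigr)^{1/4}+(HM_1)^{-1/4}+M_2^{-1/2}+F^{-1/2}\Bigr).
\end{multline*}
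\end{lemma}

\subsection{Exponential sum estimates}

We first need a way to combine the information coming from different progressions. A second application of Lemma \ref{wooley}(a) would lose too much, so we use interpolation.

\begin{lemma}\label{small}
Let $Z$ be large in terms of $k$ and $C_0$, and let $Y\ge Z^2$. Let $\cB$ be a set of at least $Y/Z$ integers in $[Y,C_0Y]$. Suppose that $\|\xi y^k\|\le E$ for all $y\in\cB$, where $0<E\le Z^{-3k^2}$. Then $\xi=u/q+\beta$ with $1\le q\le Z^{2k}$ and $|\beta|Y^k\le E$.
\end{lemma}

\begin{proof}
The diameters of the $(k+1)$-tuples of consecutive elements of $\cB$ add up to at most $kC_0Y$. So at least $Y/(2Z)$ of these tuples have diameter at most $Z^2$. Hence there are integers $0=t_0<t_1<\dots<t_k\le Z^2$ and a set $\cB'$ of at least $Y/(2Z^{2k+1})$ integers $y$ such that every $y+t_i$ lies in $\cB$.

Let $\Delta=k!\prod_{i<j}(t_j-t_i)\ll Z^{k(k+1)}$. Cramer's rule expresses the coefficients of the polynomial $t\mapsto\xi(y+t)^k$ in terms of its values at the $t_i$. The cofactors involved are integers of size $O(Z^{k(k+1)})$. Therefore
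\[
\|\Delta\xi y^j\|\le E'\qquad(y\in\cB',\ 0\le j\le k)
\]
for some $E'\ll Z^{k(k+1)}E\le Z^{-2k-2}$. In particular, $\Delta\xi$ differs from an integer by a number $\zeta$ with $|\zeta|\le E'$.

Suppose that $|\zeta|Y^j\le E'$ for some $j<k$. On $[Y,C_0Y]$, the function $|\zeta|y^{j+1}$ has derivative $\asymp\lambda=|\zeta|Y^j$. If it took a value at least $1/2$ there, we would have $\lambda Y\gg1$. It would then be within $E'$ of an integer at only $O(\lambda Y(E'/\lambda+1))=O(E'Y)$ integers $y$, which is fewer than $|\cB'|$. So the function stays below $1/2$, and evaluating it on $\cB'$ gives $|\zeta|Y^{j+1}\le E'$. By induction, $|\zeta|Y^k\le E'$.

Write $\xi=u/q+\beta$ with $\beta=\zeta/\Delta$, $(u,q)=1$ and $q\mid\Delta$. For $y\in\cB$ we have
\[
\|uy^k/q\|\le E+C_0^kE'/\Delta<1/\Delta.
\]
Thus $q\mid y^k$ and $|\beta|y^k=\|\xi y^k\|\le E$. For $y\in\cB'$, the number $q$ divides both $y^k$ and $(y+t_1)^k$. It therefore divides $t_1^k$, and so $q\le Z^{2k}$.
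\end{proof}

\begin{lemma}\label{weyl}
If $|\wh\nu(\alpha)|>P^{-\sigma}$, then
\begin{equation}\label{arcs}
\alpha=u/q+\beta,\qquad(u,q)=1,\qquad1\le q\le P^\eta,\qquad M|\beta|\le P^{1/2+2\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_0=\alpha/(kW)$.

\emph{Step 1: passing to progressions.} We apply Lemma \ref{prog}. Discard its exceptional elements, the block in which $\fl{m^c}$ passes $2^{1/k}P$, and all blocks with $d<DP^{-2\sigma}$. The number of blocks of the last kind is
\[
\ll\sum_{d<DP^{-2\sigma}}dP^\theta\cdot D/d\ll P^{1/2-2\sigma}.
\]
Each block contributes $O(P^{\eps-1/2})$ to $\wh\nu(\alpha)$, so the total discarded is $O(P^{\eps-2\sigma})$. On a progression, $n^{k-\delta}$ is constant up to a relative error $O(P^{-1/2})$. It follows that at least $P^{1/2-2\sigma}$ of the remaining blocks contain a progression with
\[
\Bigl|\sum_{\substack{0\le t<L\\x+at\equiv b\ (\mathrm{mod}\ W)}}B(x+at)\,e\bigl(\alpha_0(x+at)^k\bigr)\Bigr|\ge LP^{-2\sigma}.
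\]

Insert \eqref{Bdiv}, calling the divisor $\ell_0$. The integers $t$ with $\ell_0\mid x+at$ and $x+at\equiv b\pmod W$ form at most $W$ classes modulo $W\ell$, where $\ell=\ell_0/(\ell_0,a)$. By the divisor bound, each $\ell$ arises from $O(P^\eps)$ values of $\ell_0$. Call $\ell\le P^{2\eta}$ \emph{good} for the block if the sum of $e(\alpha_0(x+at)^k)$ over the $0\le t<L$ in some class modulo $W\ell$ has modulus at least $P^{-3\sigma}L/\ell$. The other $\ell$ contribute $O(LP^{\eps-3\sigma})$ in all, and a good $\ell$ contributes $O(P^\eps L/\ell)$. Hence
\begin{equation}\label{goodl}
\sum_{\ell\text{ good}}1/\ell\ge P^{-3\sigma}.
\end{equation}

For a good $\ell$, after renaming $x$, the sum in question is
\[
\sum_{1\le t\le L'}e\bigl(\alpha_0(x+Wa\ell t)^k\bigr).
\]
Here $L/\ell\ll L'\le L/\ell$, so that $P^{\kappa/5}\le L'\le P^{\kappa/4}$. The new integer $x$ still satisfies \eqref{location}, since $a\ell\ll P/(aD)$. Lemma \ref{wooley}(a) with $\tau=15\sigma/\kappa$ now gives $q_1\le P^{8k\sigma}$ such that
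\begin{equation}\label{coeffs}
\Bigl\|q_1\binom kj\alpha_0x^{k-j}(Wa\ell)^j\Bigr\|\ll P^{8k\sigma}(\ell/L)^j\qquad(1\le j\le k).
\end{equation}

Sum \eqref{goodl} over the blocks, and recall that $P^{1/2}=P^\theta D^2$. By the pigeonhole principle we can fix $d$, $q_1$ and a range $\Lambda\le\ell<2\Lambda$, with $1\le\Lambda\le P^{2\eta}$, which account for
\[
\gg\Lambda P^\theta D\,P^{-5\sigma-8k\sigma}/\log P
\]
pairs consisting of a block and a good $\ell$. Put $A=dP^\theta$, so that $a\asymp A$ and
\begin{equation}\label{Asize}
A\ge P^{\theta-2\sigma}D\ge P^{0.24}.
\end{equation}
Each $a$ occurs for $O(D/d)$ blocks. We thus obtain a set $\cG$ of at least $A\Lambda P^{-11k\sigma}$ pairs $(a,\ell)$, each accompanied by an integer $x$ satisfying \eqref{location} and \eqref{coeffs}.

\emph{Step 2: the leading coefficient.} By the divisor bound, the pairs in $\cG$ give at least $A\Lambda P^{-12k\sigma}$ distinct products $y=a\ell$. By the case $j=k$ of \eqref{coeffs}, we may apply Lemma \ref{small} to these products with
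\[
\xi=q_1W^k\alpha_0,\qquad Y\asymp A\Lambda,\qquad Z=P^{13k\sigma},\qquad E\asymp P^{8k\sigma}(\Lambda/L)^k.
\]
Indeed, $Y\ge Z^2$ by \eqref{Asize}, and $E\le P^{-\kappa k/5}\le Z^{-3k^2}$. Let $q_2\le P^{26k^2\sigma}$ be the denominator obtained, and put $q_0=k!\,W^kq_1q_2\le P^{\eta/2}$. Let $\zeta$ be the difference between $q_0\alpha_0$ and the nearest integer, and write
\[
V_j=|\zeta|P^{k-j}(A\Lambda)^j,\qquad E_j=P^{\eta/2}(\Lambda/L)^j.
\]
Lemma \ref{small} shows that $V_k\ll E_k$. Multiplying \eqref{coeffs} by the integer $q_2W^{k-j}k!/\binom kj$ gives
\begin{equation}\label{coeffs2}
\|\zeta x^{k-j}(a\ell)^j\|\le E_j\le P^{-\kappa/5}\qquad((a,\ell)\in\cG,\ 1\le j\le k).
\end{equation}

\emph{Step 3: the lower coefficients.} We show by downward induction that $V_j\ll E_j$ for all $j\ge1$. Let $1\le j<k$, and assume that $V_{j+1}\ll E_{j+1}$. The number inside the norm in \eqref{coeffs2} has modulus $\asymp V_j$. If $V_j$ is less than a small constant, the claim therefore follows from \eqref{coeffs2}. It remains to rule out $V_j\gg1$.

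We have $V_j=V_{j+1}P/(A\Lambda)\ll E_2P/(A\Lambda)\le P/A$. By \eqref{location} and \eqref{Asize}, replacing $x$ by $(a/(cd))^{1/\theta}$ in \eqref{coeffs2} causes an error
\[
\ll\frac{V_j}{AD}\ll\frac{P^{1+\eta/2}\Lambda}{A^2DL^2}\ll\frac{P^{\eta/2+4\sigma}\Lambda D}{L^2}\ll\frac{P^{5\eta}}D=P^{-\kappa/5}.
\]
Fix an $\ell$ which occurs in $\cG$ with $\gg AP^{-11k\sigma}$ values of $a$. For these $a$,
\[
\|F(a)\|\ll P^{-\kappa/5},\qquad\text{where}\quad F(a)=\zeta\Bigl(\frac a{cd}\Bigr)^{(k-j)/\theta}(a\ell)^j.
\]
The function $F$ is a monomial in $a$, of size $\asymp V_j$ and with exponent $j+(k-j)/\theta>3$. Take $J=P^{\kappa/200}$. By \eqref{Asize} we have $JV_j=o(A^{7/2})$, so \eqref{monomial} applies to $hF$ for $1\le h\le J$. If $V_j\gg1$, then \eqref{fejer} gives
\[
AP^{-11k\sigma}\ll\frac{A\log P}J+A^{27/28}\ll AP^{-\kappa/200}\log P.
\]
This is false, because $11k\sigma<\kappa/1000$. The induction is complete.

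The case $j=1$ gives
\[
|\zeta|P^k\ll\frac{P^{1+\eta/2}}{AL}\ll P^{1/2+3\eta/2+2\sigma}.
\]
Since $\alpha$ differs by $kW\zeta/q_0$ from a fraction with denominator $q_0$, this proves \eqref{arcs}.
\end{proof}

\begin{lemma}\label{approx}
If \eqref{arcs} holds, then $\wh\nu(\alpha)=\fs(u/q)I(M\beta)+O(P^{-\eta})$.
\end{lemma}

\begin{proof}
Put $\beta_0=\beta/(kW)$ and $T=|\beta_0|P^k\le P^{1/2+2\eta}$. We claim that, for $r\le WP^{3\eta}$, any integer $n_0$ and $P<P'\le2P$,
\begin{equation}\label{class}
\sum_{\substack{n\in\cA_c\cap(P,P']\\n\equiv n_0\ (\mathrm{mod}\ r)}}e(\beta_0n^k)=\frac1r\int_P^{P'}\delta y^{\delta-1}e(\beta_0y^k)\,dy+O(P^{\delta-5\eta}).
\end{equation}
For $n=\fl{m^c}$ we have $e(\beta_0n^k)=e(\beta_0m^{ck})+O(T/P)$, and the congruence is detected by
\[
\frac1r+\psi\Bigl(\frac{m^c-n_0-1}r\Bigr)-\psi\Bigl(\frac{m^c-n_0}r\Bigr).
\]
By Euler's summation formula, the term $1/r$ gives the integral with an error $O(1+T)$. To the other terms we apply \eqref{vaaler} with $J=P^{6\eta}$. The term $h=0$ contributes $O(P^{\delta-6\eta})$. Since $T=o(P/r)$, for $h\ne0$ both $hm^c/r$ and $hm^c/r+\beta_0m^{ck}$ have second derivative of modulus $\asymp|h|P^{1-2\delta}/r$. By Lemma \ref{vdc}, the corresponding sums over $m$ are
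\[
\ll(JP)^{1/2}+P^\delta(r/P)^{1/2}\ll P^{\delta-6\eta}.
\]
This proves \eqref{class}.

Now insert \eqref{Bdiv} in $\wh\nu(\alpha)$. For each $\ell$, the integers $n=b+Wt$ divisible by $\ell$ form $q$ classes modulo $W\ell q$, and $e(u\Phi(t)/q)$ is constant on each. Apply \eqref{class} and partial summation to these classes, noting that $e(-\beta_0b^k)=1+O(1/P)$. The main terms add up to $\fs(u/q)I(M\beta)$, and the errors to $O(qP^{2\eta+\eps-5\eta})$.
\end{proof}

In particular, $\wh\nu(0)\le2$. Together, Lemmas \ref{weyl} and \ref{approx} show that whenever $|\wh\nu(\alpha)|>P^{-\sigma}$, we have \eqref{arcs} and
\begin{equation}\label{nubound}
|\wh\nu(\alpha)|\le2|\fs(u/q)|\min\{1,(M|\beta|)^{-1}\}.
\end{equation}

In the next two lemmas, $\Gamma\ge1$ is fixed, and $f$ is a function supported on primes with
\begin{equation}\label{dominated}
0\le f\le\Gamma\nu,\qquad\sum_nf(n)\le1.
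\end{equation}
Let $N(\lambda)$ be the largest number of points of $\R/\Z$, at mutual distances at least $1/M$, at which $|\wh f|\ge\lambda$. The set where $|\wh f|\ge\lambda$ then has measure at most $2N(\lambda)/M$.

\begin{lemma}\label{large}
Let $P^{-\sigma/3}\le\lambda\le1$. Then $N(\lambda)\le C(k,\Gamma)\lambda^{-10k}$, with a constant independent of $w$. If also $\lambda^2\ge4\Gamma C_kw^{-1/(2k)}$, then $N(\lambda)\le C_*\Gamma^2\lambda^{-3}$, where $C_*$ is absolute.
\end{lemma}

\begin{proof}
We use the Hal\'asz--Montgomery argument. Let $\alpha_1,\dots,\alpha_N$ be the points, where we may assume $N=N(\lambda)\ge1$. Multiply the numbers $\wh f(\alpha_i)$ by unimodular constants so that they become positive, add them, and apply Cauchy's inequality with \eqref{dominated}. This gives
\[
N^2\lambda^2\le\Gamma\sum_{i,j}|\wh\nu(\alpha_i-\alpha_j)|.
\]
Hence, for some $i$,
\begin{equation}\label{HM}
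\frac{N\lambda^2}{2\Gamma}\le\sideset{}{'}\sum_j|\wh\nu(\alpha_i-\alpha_j)|,
\end{equation}
where only the terms exceeding $\lambda^2/(2\Gamma)$ are kept. These terms exceed $P^{-\sigma}$. By \eqref{nubound} and Lemma \ref{gauss}, each of them has $\alpha_i-\alpha_j=u/q+\beta$ with
\[
q\le(4\Gamma C_k\lambda^{-2})^{2k},\qquad M|\beta|\le4\Gamma\lambda^{-2}.
\]
So there are $O_{k,\Gamma}(\lambda^{-8k-2})$ terms, each at most $2$. Since $8k+4\le10k$, the first bound follows.

Under the additional hypothesis, no term with $q>w$ is large enough to be kept. As $\fs(u/q)=0$ for $1<q\le w$, only $q=1$ occurs. By \eqref{nubound} and the spacing of the points, the right side of \eqref{HM} is then at most an absolute constant times $\log(8\Gamma\lambda^{-2})$. This gives the second bound.
\end{proof}

Summing the first bound over dyadic values of $\lambda$, we get
\begin{equation}\label{middle}
\int_{P^{-\sigma/3}\le|\wh f|\le\lambda_0}|\wh f(\alpha)|^r\,d\alpha\le C'(k,\Gamma)\frac{\lambda_0}M\qquad(r\ge10k+1,\ 0<\lambda_0\le1).
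\end{equation}
Here and below, integrals in $\alpha$ are over subsets of $\R/\Z$.

\begin{lemma}\label{moment}
Let $v=\lceil k^2/\eta\rceil$ and $r\ge2v+21/(\kappa\sigma)$. Then
\[
\int_{|\wh f|<P^{-\sigma/3}}|\wh f(\alpha)|^r\,d\alpha=o(1/M).
\]
\end{lemma}

\begin{proof}
It is enough to prove that $\int_0^1|\wh f|^{2v}\ll P^{-k+6/\kappa}$. Consider a progression from Lemma \ref{prog} which contains a prime. Then $(x,a)=1$, since $a<P$. With $h_j=\sum_{i\le v}(t_i^j-t_{v+i}^j)\ll L^j$, the equation
\[
\sum_{i\le v}\bigl((x+at_i)^k-(x+at_{v+i})^k\bigr)=0\qquad(0\le t_i<L)
\]
becomes $\sum_{j=1}^k\binom kjx^{k-j}a^jh_j=0$. Once $h_k,\dots,h_{j+1}$ are chosen, reduction modulo $x^{k-j+1}$ confines $h_j$ to $O(1)$ classes modulo $x$. Since $L\ge P^{\kappa/5}$, the number of possible vectors $(h_j)$ is
\[
\ll\prod_{j=1}^k(1+L^j/P)\ll L^{k(k+1)/2}P^{-k+5/\kappa}.
\]
By Lemma \ref{wooley}(b), the equation has $O(L^{2v}P^{-k+5/\kappa+\eps})$ solutions. There are $O(P^\delta/L)$ progressions, and $f\ll P^{\eps-\delta}$. Orthogonality and Minkowski's inequality now give
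\[
\|\wh f\|_{2v}\ll P^\eps\bigl(P^{(-k+5/\kappa)/(2v)}+P^{-\eta}\bigr),
\]
where the last term accounts for the exceptional elements. As $2v\eta\ge k$, the result follows.
\end{proof}

\section{Proof of Theorems \ref{thm4} and \ref{thm3}}

Put $z=\lceil2ck\log k\rceil$. Given a constant $C_0\ge2$, define
\[
X_1=P/\log P,\qquad X_{i+1}=\tfrac12(X_i/C_0)^{1-\delta/k}.
\]

\begin{lemma}[Diminishing Ranges]\label{chain}
For $1\le i\le z$, let $\cS_i\subset\cP_c\cap(X_i/C_0,X_i]$ have $\gg X_i^\delta/\log X_i$ elements. Then the sums $p_1^k+\dots+p_z^k$ with $p_i\in\cS_i$ are distinct, and their number is at least $P^{k-2/k}$.
\end{lemma}

\begin{proof}
Distinct elements of $\cA_c$ exceeding $X$ differ by at least $cX^\theta-1$. For large $X$, their $k$th powers therefore differ by at least $X^{k-\delta}$. Since $\sum_{j>i}X_j^k<(X_i/C_0)^{k-\delta}$, two tuples which first differ at the index $i$ have different sums. The number of tuples is $\gg P^{k-k(1-\delta/k)^z-\eps}$, and $k(1-\delta/k)^z\le1/k$.
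\end{proof}

Suppose now that $c$ is regular with density $\rho$. We prove (i) and the lower bound in (ii) together. Write $s=r+2z'$, where $z'=z$ in case (i) and $z'=0$ in case (ii). Put
\[
\Gamma=3/(\rho\eta),\qquad J=\lceil8C_*\Gamma^2\rceil.
\]
By taking $C(c,\rho)$ large, we may assume that $r$ is large in terms of $\Gamma$ and that
\begin{equation}\label{rsize}
r\ge10k+1,\qquad r\ge9/(k\sigma).
\end{equation}
In case (ii) we may also assume that $r$ satisfies the hypothesis of Lemma \ref{moment}. These are the only requirements on $C(c,\rho)$, so it is bounded as the theorem asserts.

We next choose $\lambda_0<1/2$ small in terms of $k,r,\Gamma$. We then choose $w\ge\max\{k,J\}$ with $\lambda_0^2\ge4\Gamma C_kw^{-1/(2k)}$, and an integer $Y$ large in terms of $r$.

Let $\cN\equiv s\pmod{K(k)}$ be large, and define $P$ by $P^k=2\cN/(3r)$. By Lemma \ref{local}, there are $b_1,\dots,b_r\in[1,kW]$, coprime to $W$, for which
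\[
n^*=\frac{\cN-2z'-b_1^k-\dots-b_r^k}{kW}=\frac{3rM}2+O(1)
\]
is an integer.

For each $b=b_i$, divide the integers $n=b+Wt$ in $(P,2^{1/k}P]$ into $J!\,Y$ cells. A cell is specified by the class of $t$ modulo $J!$ and by the index $0\le j<Y$ with
\[
1+j/Y<n^k/P^k\le1+(j+1)/Y.
\]
Since $w\ge J$, a cell is the part of a reduced class modulo $WJ!$ lying in an interval $(x,\lambda x]$, and $\varphi(WJ!)=J!\,\varphi(W)$. Here $x^k(\lambda^k-1)=P^k/Y$, and
\[
ck(\lambda^\delta-1)\ge k\log\lambda\ge(\lambda^k-1)/2.
\]
Only finitely many classes and ratios $\lambda$ occur. By regularity and the lower bound for $G$, the primes in each cell have total $\nu$-weight at least $(\rho\eta-o(1))/(2J!\,Y)$. Scaling $\nu$ on the primes of each cell, we obtain a function $f_i$ supported on $\cP_c$ which satisfies \eqref{dominated} and gives every cell the mass $1/(J!\,Y)$.

Recall that $\Phi$ permutes the classes modulo any $q\le J$. Summing cell by cell, we get
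\begin{equation}\label{cells}
\wh f_i\Bigl(\frac uq+\frac\xi M\Bigr)=\begin{cases}I(\xi)+O(1/Y),&q=1,\\O(1/Y),&1<q\le J,\end{cases}
\end{equation}
for $(u,q)=1$ and $|\xi|\le1$, with absolute implied constants.

In case (ii), put $g=1$. In case (i), take $C_0=2$, let $\cS_i$ consist of the primes $p\equiv1\pmod W$ in $\cP_c\cap(X_i/2,X_i]$, and put
\[
g(\alpha)=\prod_{i\le z}\frac1{|\cS_i|}\sum_{p\in\cS_i}e\Bigl(\alpha\,\frac{p^k-1}{kW}\Bigr).
\]
In this case regularity and Lemma \ref{chain} give $\int_0^1|g|^2\le P^{-k+2/k}$. In both cases, put
\[
\Xi(\alpha)=\wh f_1(\alpha)\cdots\wh f_r(\alpha)\,g(\alpha)^2e(-n^*\alpha).
\]
Then $\int_0^1\Xi(\alpha)\,d\alpha$ counts solutions of \eqref{rep} with nonnegative weights.

\begin{lemma}[Major Arc]\label{major}
We have $\displaystyle\operatorname{Re}\int_{\|\alpha\|\le1/M}\Xi(\alpha)\,d\alpha\ge\frac1{3\sqrt r\,M}$.
\end{lemma}

\begin{proof}
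On this arc $g=1+o(1)$, because $X_1=o(P)$. Also $I(\xi)=e(3\xi/2)\sin(\pi\xi)/(\pi\xi)$. By \eqref{cells}, the integral multiplied by $M$ equals
\[
\int_{-1}^1\Bigl(\frac{\sin\pi\xi}{\pi\xi}\Bigr)^rd\xi+O(r/Y)+o(1),
\]
with an absolute constant in the $O$-term. The integrand is nonnegative, and it is at least $1-2r\xi^2\ge1/2$ when $|\xi|\le1/(2\sqrt r)$. The lemma follows from the choice of $Y$.
\end{proof}

\begin{lemma}[Minor Arcs]\label{minor}
We have $\displaystyle\int_{\|\alpha\|>1/M}|\Xi(\alpha)|\,d\alpha\le\frac1{4\sqrt r\,M}$.
\end{lemma}

\begin{proof}
By H\"older's inequality, it suffices to prove the same bound for $|\wh f|^r|g|^2$, where $f$ is any one of the $f_i$. We first show that
\begin{equation}\label{gap}
|\wh f(\alpha)|\le1-\frac1{2J^2}\qquad(\|\alpha\|>1/M).
\end{equation}
Suppose that $|\wh f(\alpha)|$ is larger. Since $f$ is a probability measure and $1-\cos jx\le j^2(1-\cos x)$, we have $|\wh f(j\alpha)|\ge1/2$ for $0\le j\le J$. But $N(1/2)\le J$ by Lemma \ref{large}, so two of these $J+1$ points are less than $1/M$ apart. Hence $\alpha=u/q+\xi/M$ with $(u,q)=1$, $q\le J$ and $|\xi|<1$. Now \eqref{cells} forces $q=1$, which proves \eqref{gap}.

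We divide the range of integration into three parts. By \eqref{gap} and the second bound in Lemma \ref{large}, the part where $|\wh f|>\lambda_0$ contributes at most
\[
\Bigl(1-\frac1{2J^2}\Bigr)^{r-4}\int_{|\wh f|>\lambda_0}|\wh f|^4\ll\Bigl(1-\frac1{2J^2}\Bigr)^{r-4}\frac{\Gamma^2}M,
\]
with an absolute implied constant. As $r$ is large in terms of $\Gamma$, this contribution is at most $1/(10\sqrt r\,M)$.

By \eqref{middle} and the choice of $\lambda_0$, the same bound holds for the part where $P^{-\sigma/3}\le|\wh f|\le\lambda_0$.

The remaining part contributes $o(1/M)$. In case (ii) this is Lemma \ref{moment}. In case (i), by \eqref{rsize}, the contribution is at most
\[
P^{-r\sigma/3}\int_0^1|g|^2\le P^{-k-1/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Lemmas \ref{major} and \ref{minor} give $\int_0^1\Xi\gg P^{-k}$, which proves (i). In case (ii) each solution has weight $O((P^{-\delta}\log P)^s)$, so the lower bound for $R^{(c)}_{s,k}(\cN)$ follows as well.

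For the upper bound, let $c\in(1,2)$ be arbitrary and take $w=k$. Let $S_{P,b}(\alpha)$ be the sum of $e(\alpha p^k)$ over the primes in the support of $\nu$. On these primes $\nu\asymp P^{-\delta}\log P$. So a small constant multiple of $P^{-\delta}\log P$ times their characteristic function satisfies \eqref{dominated} with $\Gamma=1$. By \eqref{middle} with $\lambda_0=1$ and Lemma \ref{moment},
\[
\|S_{P,b}\|_s\ll P^{\delta-k/s}/\log P.
\]
Sum this over the reduced classes $b$ modulo $W$ and over $P=2^{-j/k}\cN^{1/k}$, $j\ge1$, treating primes of bounded size trivially. Since $\delta>k/s$, we obtain
\[
R^{(c)}_{s,k}(\cN)\le\int_0^1\Bigl|\sum_{p\in\cP_c,\ p^k\le\cN}e(\alpha p^k)\Bigr|^sd\alpha\ll\frac{\cN^{s\delta/k-1}}{\log^s\cN}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $w=k$. The bound $\wh\nu(0)\le2$ implies that $\cP_c$ has $O(X^\delta/\log X)$ elements up to $X$. Together with \eqref{RW}, this gives a constant $C_0\ge2$ such that $\cP_c\cap(X/C_0,X]$ has $\gg X^\delta/\log X$ elements for all large $X$.

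Given such an $X$, we can therefore find $P\asymp X$ and $b$ such that the support of $\nu$ contains $\gg P^\delta/\log P$ primes. The uniform probability measure $f$ on these primes satisfies \eqref{dominated}, with $\Gamma$ depending only on $c$ and $k$. Lemma \ref{chain} applies to the sets $\cS_i=\cP_c\cap(X_i/C_0,X_i]$.

Let $r=O(k)$ be the least even integer satisfying \eqref{rsize}. Choose independently $r/2$ primes according to $f$ and one prime uniformly from each $\cS_i$, and add their $k$th powers. Two independent sums of this kind agree with probability
\[
\int_0^1|\wh f(kW\alpha)|^r\prod_{i\le z}\Bigl|\frac1{|\cS_i|}\sum_{p\in\cS_i}e(\alpha p^k)\Bigr|^2d\alpha\ll\frac1M+P^{-r\sigma/3}P^{-k+2/k}\ll X^{-k},
\]
by \eqref{middle} and Lemma \ref{chain}. So the sum takes $\gg X^k$ values, all of size $O(X^k)$. This proves the first assertion for $s=z+r/2$, and hence for all larger $s$.

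Let $\cB$ be the resulting set of positive lower density. By Schnirelmann's theorem, there is $h$ such that every positive integer is a sum of at most $h$ elements of $\cB\cup\{1\}$. Apply this to $\cN-6^k$. It then remains to represent $6^k+j$ for some $0\le j\le h$, and this number is a sum of boundedly many terms $2^k$ and $3^k$. In our range $2=\fl{2^c}$ and $3=\fl{3^c}$ belong to $\cP_c$, so the second assertion follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

By Theorem \ref{thm4}, it only remains to establish regularity. The characteristic function of $\cA_c$ is
\[
1_{\cA_c}(n)=\delta n^{\delta-1}+\psi(-(n+1)^\delta)-\psi(-n^\delta)+O(n^{\delta-2}).
\]
For $h\ne0$, the exponent pair $(1/2,1/2)$ gives $\sum_{n\sim x}e(hn^\delta)\ll(|h|x^\delta)^{1/2}+x^{1-\delta}/|h|$. Hence \eqref{vaaler} shows that, for any coefficients $a(n)\ll x^\eps$ and $1\le J\le x$,
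\begin{multline}\label{expand}
\sum_{n\sim x}a(n)\bigl(1_{\cA_c}(n)-\delta n^{\delta-1}\bigr)=\sum_{1\le|h|\le J}\gamma_{-h}\sum_{n\sim x}a(n)\bigl(e(h(n+1)^\delta)-e(hn^\delta)\bigr)\\
+O\bigl(x^{1+\eps}J^{-1}+x^\eps(Jx^\delta)^{1/2}\bigr).
\end{multline}
This is uniform for $\delta$ in compact subsets of $(1/2,1)$.

Fix coprime $b,q$ and $1<\lambda\le2$. Put $\Delta(n)=1_{\cA_c}(n)-\delta n^{\delta-1}$ if $x<n\le\lambda x$ and $n\equiv b\pmod q$, and $\Delta(n)=0$ otherwise.

\begin{lemma}\label{types}
Let $c<7/6$. There is $\eps_1>0$ such that
\[
\sum_{m,n}a_mb_n\Delta(mn)\ll x^{\delta-\eps_1}
\]
for all coefficients $a_m,b_n\ll_\eps x^\eps$ of either of the following kinds.
\begin{enumerate}
\item[(I)] $a_m$ is supported on $m\le x^{3/7}$, and $b_n=1$.
\item[(II)] $a_m$ is supported on $[x^{1/7},x^{2/7}]\cup[x^{3/7},x^{4/7}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\theta<1/7$. Use \eqref{expand} with $J=x^{\theta+\eps_0}$, where $\eps_0$ is small in terms of $c$. By partial summation and dyadic subdivision, it suffices to bound
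\[
\Sigma=\sum_{h\sim H}\Bigl|\sum_{\substack{m\sim M_1,\ n\sim M_2\\x<mn\le x'}}a_mb_ne\bigl(h(mn)^\delta\bigr)\Bigr|
\]
by a fixed power of $x$ with exponent less than $1$. Here $H\le J$, $M_1M_2\asymp x$, $x'\le2x$, and $m$ and $n$ are confined to fixed classes modulo $q$. Put $F=Hx^\delta\le x^{1+\eps_0}$.

In case (II), absorb the congruences in the coefficients, and remove the condition on $mn$ by Perron's formula at the cost of a logarithm. The first range of $m$ is covered by Lemma \ref{trilinear}(a), since $\theta<1/7$ and $2/7<1-5\theta$. In the second range $M_1,M_2\gg x^{3/7}$, and Lemma \ref{trilinear}(b) gives
\[
\Sigma\ll x^{1+\eps}\bigl(Hx^{-\theta/4-3/28}+H^{3/4}x^{-3/28}+Hx^{-3/14}+H^{1/2}x^{-\delta/2}\bigr).
\]
This is acceptable because $\theta<1/7$.

In case (I), write $n=n_0+qy$ and apply van der Corput's $B$-process \cite[Lemma 3.6]{GK} to the sum over $y$. The error is $O(\log x+M_2F^{-1/2})$. The dual variable $l$ runs over an interval with $l\asymp F/M_2$. It carries a monotone weight of size $M_2F^{-1/2}$, and up to an additive constant its phase is
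\[
C(c,q)\,h^{1/\theta}m^{\delta/\theta}l^{-\delta/\theta}+ln_0/q,\qquad C(c,q)\ne0.
\]
Remove the weight by partial summation. Then write the characteristic function of the interval as a Fourier integral, which makes the range of $l$ independent of $h$ and $m$ at the cost of a logarithm. Lemma \ref{trilinear}(b) now applies, with $l$ as the inner variable and the linear phases as its coefficients. We obtain
\[
x^{-\eps}\Sigma\ll(HM_1)^{3/4}F^{1/4}M_2^{1/2}+(HM_1)^{3/4}F^{1/2}+HM_1M_2^{1/2}+HxF^{-1/2}.
\]
Since $H\le x^{1/7}$ and $M_1\le x^{3/7}$, the right side is $O(x^{27/28+\eps_0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that every $c<7/6$ is regular with density $9/10$, using Harman's sieve method \cite{Ha}. Let $\Psi(n,y)$ be $1$ if $n$ has no prime factor less than $y$, and $0$ otherwise. Put $y_0=x^{1/7}$ and $y_1=2x^{1/2}$. For $n\sim x$, the characteristic function of the primes is $\Psi(n,y_1)$. Two applications of Buchstab's identity give
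\begin{equation}\label{buch}
\Psi(n,y_1)=\Psi(n,y_0)-\sum_{\substack{n=p_1m\\y_0\le p_1<y_1}}\Psi(m,y_0)+\sum_{\substack{n=p_1p_2m\\y_0\le p_2<p_1<y_1}}\Psi(m,p_2).
\end{equation}
Let $\Omega(n)\ge0$ be the part of the last sum with $p_2>x^{2/7}$. We claim that
\begin{equation}\label{minorant}
\sum_n\bigl(\Psi(n,y_1)-\Omega(n)\bigr)\Delta(n)\ll x^{\delta-\eps_1/2}.
\end{equation}

We use the standard fact that an inequality between two integer variables of size $O(x)$ can be separated by a Fourier integral, at the cost of a logarithm. The terms with $p_2\le x^{2/7}$ are then of kind (II), with $p_2$ as the first variable.

The first two terms in \eqref{buch} lead to sums of $\Psi(m,y_0)\Delta(rm)$ with $r=1$ or $r=p_1$. Those with $r\ge x^{3/7}$ are of kind (II). For the others, expand $\Psi(m,y_0)$ as the sum of $\mu(d)$ over the divisors $d$ of $m$ composed of primes less than $y_0$. The terms with $rd<x^{3/7}$ are of kind (I). In the remaining terms, multiply $r$ by the prime factors of $d$ in decreasing order until the product first reaches $x^{3/7}$. This product is less than $x^{4/7}$. Its only link with the rest of $d$ is that its last prime exceeds all the prime factors not yet used. On separating this inequality we again obtain sums of kind (II). Thus Lemma \ref{types} proves \eqref{minorant}.

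By \eqref{minorant}, the number of $p\in\cP_c\cap(x,\lambda x]$ with $p\equiv b\pmod q$ is at least
\[
\sum_{\substack{x<n\le\lambda x\\n\equiv b\ (\mathrm{mod}\ q)}}\delta n^{\delta-1}\bigl(\Psi(n,y_1)-\Omega(n)\bigr)+O(x^{\delta-\eps_1/2}).
\]
In $\Omega(n)$ the cofactor $m$ is either $1$ or a prime at least $p_2$. If $m=1$ then $p_1,p_2\asymp x^{1/2}$, and these terms contribute $O(x^\delta/\log^2x)$. By the prime number theorem for a fixed modulus, the displayed sum is
\[
(1-\iota+o(1))\frac{(\lambda^\delta-1)x^\delta}{\varphi(q)\log x},\qquad\iota=\iint_{\substack{2/7<v<u\\u+2v<1}}\frac{du\,dv}{uv(1-u-v)}.
\]
The region of integration is a triangle of area $1/294$, on which the integrand is at most $343/12$. Hence $\iota\le7/72<1/10$. Theorem \ref{thm4} now applies, with an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We show that almost every $c$ is regular with density $1$. Fix an interval $[\delta_0,\delta_1]\subset(1/2,1)$, and write $\delta_0=1/2+2\vartheta$. We claim that, for any $|a(n)|\le1$ independent of $\delta$,
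\begin{equation}\label{metric}
\int_{\delta_0}^{\delta_1}x^{-\delta}\Bigl|\sum_{n\sim x}a(n)\bigl(1_{\cA_{1/\delta}}(n)-\delta n^{\delta-1}\bigr)\Bigr|\,d\delta\ll x^{-\vartheta/2}.
\end{equation}
Apply \eqref{expand} with $J=x^{1/2-\vartheta}$, so that its error term is $O(x^{\delta-\vartheta+\eps})$. In the main term use
\[
e(h(n+1)^\delta)-e(hn^\delta)=2\pi ih\delta\int_0^1(n+u)^{\delta-1}e\bigl(h(n+u)^\delta\bigr)\,du.
\]
Fix $u$, and cut the range of $n$ into $O(x^{1/2})$ intervals of length at most $x^{1/2}$. By Cauchy's inequality, it suffices to prove for each interval that
\begin{equation}\label{variance}
\int_{\delta_0}^{\delta_1}\Bigl|\sum_{1\le|h|\le J}\sum_nh\gamma_{-h}\,a(n)\Bigl(\frac{n+u}x\Bigr)^{\delta-1}e\bigl(h(n+u)^\delta\bigr)\Bigr|^2d\delta\ll x^{1-\vartheta}.
\end{equation}

On expanding the square, we get integrals with bounded monotone amplitudes and with phases $h(n+u)^\delta-h'(n'+u)^\delta$. The derivative of such a phase with respect to $\delta$ is monotone on each of at most two subintervals. If $h\ne h'$, its modulus is $\gg|h-h'|x^{\delta_0}$, because $J|n-n'|=o(x)$. If $h=h'$, its modulus is $\gg|h|\,|n-n'|x^{\delta_0-1}$. By the first derivative test for integrals, the left side of \eqref{variance} is
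\[
\ll Jx^{1-\delta_0}\log x+x^{3/2-\delta_0}\log^2x+Jx^{1/2}\ll x^{1-\vartheta},
\]
where the third term comes from the diagonal. This proves \eqref{metric}.

Apply \eqref{metric} at the points $x_j=e^{\sqrt j}$, taking $a(n)$ to be the characteristic function of the primes $p\equiv b\pmod q$ in $(x_j,x_{j+1}]$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\delta$ the inner sum is $O(x_j^{\delta-\vartheta/4})$ for all $j$. An interval $(x,\lambda x]$ contains $O(\log x)$ of the points $x_j$, and $x_{j+1}/x_j\to1$. The prime number theorem modulo $q$ therefore gives the required lower bound with $\rho=1$, for all $\lambda$ at once.

Only countably many pairs $(b,q)$ and intervals $[\delta_0,\delta_1]$ are needed. Hence almost every $c\in(1,2)$ is regular, and Theorem \ref{thm4} completes the proof.
\end{proof}

\end{document}
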